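\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Lg}{\mathcal{L}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\nomi}{\mathbf{i}}
\newcommand{\nomj}{\mathbf{j}}
\newcommand{\cnomm}{\mathbf{m}}
\newcommand{\pu}{\mathbf{u}}
\newcommand{\bd}{\blacklozenge}
\newcommand{\bb}{\blacksquare}
\newcommand{\amp}{\ \&\ }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\bf Exact inverse correspondence for LE-logics}
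\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which first order conditions correspond to inductive inequalities, for every language of normal lattice expansions (LEs) and over every elementary class of polarity-based frames. They are exactly the conditions inherited along \emph{lax embeddings} into products of complex algebras. The algebraic form of this result is a Birkhoff-type theorem for inductive inequalities. It implies that a variety axiomatized by inequalities with cyclic dependencies is canonical only if it has an inductive axiomatization. We also show that the algorithms ALBA and SQEMA succeed only on axioms with inductive equivalents. Finally, a modally definable pre-inverse correspondent need not have an inductive equivalent, and whether it has one is undecidable.
\end{abstract}

\section{Introduction}

The present paper concerns the converse direction of Sahlqvist theory, in which one starts from a first order condition on frames and looks for an axiom of good syntactic shape that defines it. For classical modal logic, Kracht \cite{Kr} described a class of first order formulas matching the Sahlqvist formulas, and Kikot \cite{Ki09} did the same for the inductive formulas of Goranko and Vakarelov \cite{GV}. These results were recast in the language of the algorithm ALBA in \cite{CPan}, and extended to distributive lattice expansions in \cite{DLE}.

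Palmigiano and Panettiere \cite{PP} reached arbitrary LE-logics. They translate each of their \emph{pre-inverse correspondents} into a very simple Sahlqvist inequality of the language with residuals, and speak of an \emph{inverse correspondent} when the translation is \emph{crypto-inductive}. Their main theorem \cite[Theorem 5.22]{PP} states that every inverse correspondent is equivalent to an inductive inequality of the base language. This criterion is sufficient, but it depends on how the sentence is written, and it cannot show that a sentence has no inductive equivalent. The closest semantic result known to us is Kikot's preservation theorem for Kracht formulas \cite{Ki10}, which treats the Sahlqvist fragment of classical modal logic. The Goldblatt--Thomason theorem of \cite{CPT} covers all LE-logics, but concerns definability by arbitrary inequalities.

Our aim is a criterion that is both necessary and sufficient, and that applies to arbitrary first order sentences. Theorem \ref{thm:main} gives one: \emph{a sentence is equivalent to finitely many inductive inequalities if and only if it is inherited along lax embeddings into products of complex algebras}. The theorem holds for every LE-language and relative to every elementary class of frames. Its algebraic counterpart (Theorem \ref{thm:birkhoff}) yields a converse to the canonicity theorem. If the acyclicity requirement is removed from the definition of inductive inequality, no new canonical variety and no new elementary class becomes definable.

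On the syntactic side, we replace crypto-inductiveness by a grammar that needs no ordering of the variables (Theorem \ref{thm:anchored}) and that contains every output of ALBA. One might hope to go further, and to prove that every pre-inverse correspondent which is definable in the base language is inductive. In classical modal logic we prove this when the residuals occur with the appropriate polarity (Theorem \ref{thm:closed}). In general it is false, and no decidable criterion is exact (Theorem \ref{thm:limits}).

As in \cite{Ki10}, the characterization is proved by a compactness argument. We do not construct simulations between frames, however. We construct four maps between algebras, one for each sign and each role (critical or not) that a subterm can have below the skeleton of an inductive inequality. No distributivity is needed for this.

\paragraph{Structure of the paper.} Section \ref{sec:informal} presents two motivating examples, and Section \ref{sec:prelim} fixes notation. Section \ref{sec:anchored} contains the syntactic results and Section \ref{sec:lax} the characterization theorems. In Section \ref{sec:kripke} we specialize to Kripke semantics. Section \ref{sec:limits} gives the counterexamples, and Section \ref{sec:concl} concludes.

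\section{Informal illustration of the method}\label{sec:informal}

Let $\mathcal F=\{\otimes,\Diamond\}$ and $\mathcal G=\{\backslash,\Box\}$, and let $\bullet$ be the residual given by $a\bullet b\le c$ iff $b\le a\backslash c$. Consider
\begin{equation}\label{eq:example}
\forall\nomi\,\forall\nomj\quad \nomi\otimes\nomj\le\Diamond\Box\big((\nomj\bullet\nomi)\vee(\nomi\bullet\nomj)\big).
\end{equation}
The associated very simple Sahlqvist inequality is not crypto-inductive. Indeed, \cite[Definitions 5.12 and 5.13]{PP} would require $\nomj$ to precede $\nomi$ because of the first occurrence of $\bullet$, and $\nomi$ to precede $\nomj$ because of the second. The obstacle disappears if we name subterms instead of ordering variables. Let $p,q,p',q'$ stand for $\nomi,\nomj,\nomj\bullet\nomi,\nomi\bullet\nomj$. These are the least solutions of $\nomi\le p\wedge(q\backslash p')$ and $\nomj\le q\wedge(p\backslash q')$. Hence \eqref{eq:example} is equivalent to the inductive inequality
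\[
\big(p\wedge(q\backslash p')\big)\otimes\big(q\wedge(p\backslash q')\big)\le\Diamond\Box(p'\vee q').
\]

For an example of the opposite kind, consider Kripke frames in which $R_1$ is an involution. The formula $\Diamond_2(p\leftrightarrow\Diamond_1p)$ says that every point has an $R_2$-successor fixed by $R_1$. Let $\bY$ have points $0,1,*$, with $R_1$ exchanging $0$ and $1$ and fixing $*$, and with $R_2$ universal. Let $\bX$ be its restriction to $\{0,1\}$. The formula is valid on $\bY$ but not on $\bX$. Now consider the map $\mu:\bX^+\to\bY^+$ which sends $\{0,1\}$ to $\{0,1,*\}$ and fixes all other sets. It commutes with meets and with the modalities, although not with joins. We shall see that this is enough to carry every refutation of an inductive inequality from $\bX$ to $\bY$. So the condition has no inductive equivalent. Lax embeddings are the general form of such maps.

\section{Preliminaries}\label{sec:prelim}

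We refer to \cite{CP,PP} for background, and to \cite{GH} for canonical extensions.

\subsection{Languages, algebras and frames}

Fix an LE-language $\Lg=\Lg(\mathcal F,\mathcal G)$. An \emph{algebra} is a normal lattice expansion for $\Lg$. We write order types with the signs $+,-$ in place of $1,\partial$. A \emph{connective} is a member of $\mathcal F\cup\mathcal G$ or one of $\wedge,\vee,\top,\bot$, where $\wedge$ and $\vee$ have order type $(+,+)$. We let $\le^+$ be $\le$ and $\le^-$ be $\ge$. The symbols $\wedge^s,\bigwedge^s,\bigvee^s,\top^s$ refer to the order $\le^s$.

If a connective $h$ carries the sign $s$, then its $i$th argument carries the sign $s_i:=s\cdot\varepsilon_h(i)$. We use this abbreviation whenever $h$ and $s$ are understood. Thus, in every algebra,
\begin{equation}\label{eq:mono}
a_i\le^{s_i}b_i\ \text{ for all $i$}\quad\text{implies}\quad h(\overline a)\le^sh(\overline b).
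\end{equation}
For $f\in\mathcal F$ and $g\in\mathcal G$ of positive arity, $+g$ and $-f$ are \emph{PIA nodes}, and $+f$ and $-g$ are \emph{skeleton nodes}. These are the definite nodes of \cite{PP}.

An algebra is \emph{complete} if its lattice is complete and, for each PIA node $sh$, the operation $h$ sends arbitrary $\bigwedge^{s_i}$ in its $i$th coordinate to $\bigwedge^s$. In that case $h$ has residuals $h_i^*$, given by
\begin{equation}\label{eq:res}
b\le^sh(a_1,\dots,a_n)\quad\text{iff}\quad h_i^*(a_1,\dots,a_{i-1},b,a_{i+1},\dots,a_n)\le^{s_i}a_i .
\end{equation}
The language $\Lg^*$ has these residuals as new symbols. The canonical extension $\bA^\delta$ of an algebra $\bA$ is complete.

A \emph{frame} $\bX$ is a polarity-based frame for $\Lg$ \cite[Section 6.2]{PP}. Its complex algebra $\bX^+$ is complete, is join-generated by the objects of $\bX$, and is meet-generated by its attributes. We call objects \emph{generators of sort $+$} and attributes \emph{generators of sort $-$}. The \emph{pure variables} $\pu$ range over generators. Those of sort $+$ are the nominals $\nomj$, and those of sort $-$ are the conominals $\cnomm$. The atomic formulas of the frame language express $\nomj\le\cnomm$, $f(\overline\pu)\le\cnomm$ and $\nomj\le g(\overline\pu)$.

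We regard a valuation $w$ as an expansion of $\bX$ by unary predicates. By the standard translation, every inequality between $\Lg^*$-terms, possibly containing pure variables, is first order expressible in $(\bX,w)$. \emph{Elementary} means axiomatizable by a set of first order sentences. The class of all frames is elementary. So is the class of reduced and separated frames, which represents the perfect algebras, and so is the class of Kripke frames, viewed as polarities $(W,W,\ne)$.

\subsection{Inductive and recursive inequalities}

A \emph{skeleton} $S(x_1,\dots,x_n)$ is an $\Lg$-inequality $\varphi\le\psi$ such that the signed trees $+\varphi$ and $-\psi$ consist of skeleton nodes above the leaves $x_1,\dots,x_n$, each of which occurs once. We always write $\sigma_i$ for the sign of $x_i$. Monotonicity and generation give the first approximation lemma \cite[Lemma 4.4]{PP} in the following form.

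\begin{lemma}\label{lem:approx}
If $S(\overline a)$ fails in an algebra and $a_i\le^{\sigma_i}b_i$ for all $i$, then $S(\overline b)$ fails. If $S(\overline b)$ fails in $\bX^+$, then $S(\overline a)$ fails for some generators $a_i$ of sort $\sigma_i$ with $a_i\le^{\sigma_i}b_i$.
\end{lemma}

\begin{definition}\label{def:inductive}
Let $\varepsilon$ assign a sign to each proposition letter. A leaf $sp$ is \emph{critical} if $s=\varepsilon(p)$. A signed $\Lg$-term is \emph{non-critical} if it has no critical leaf. The \emph{PIA terms} are generated as follows.
\begin{description}
\item[(P1)] Non-critical terms and critical leaves are PIA terms.
\item[(P2)] If $st_1$ and $st_2$ are PIA terms, so is $s(t_1\wedge^st_2)$.
\item[(P3)] If $sh$ is a PIA node, $s_it_i$ is a PIA term, and $s_kt_k$ is non-critical for all $k\ne i$, then $sh(\overline t)$ is a PIA term.
\end{description}
A PIA term \emph{respects} a strict order $<_\Omega$ on the letters if, in each use of (P3), all letters of the $t_k$ with $k\neq i$ are $<_\Omega$-below all letters occurring critically in $t_i$. An inequality $S(t_1,\dots,t_n)$ is \emph{recursive} if, for some $\varepsilon$, every $\sigma_it_i$ is a PIA term. It is \emph{inductive} if, moreover, these terms respect a common order $<_\Omega$.
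\end{definition}

The inductive inequalities of \cite{CP} may also have $+\vee$ and $-\wedge$ in the skeleton. Distributing these turns them into finite sets of inequalities of the above form, and the refined inductive inequalities of \cite{PP} are a further normal form. So finite sets of inequalities have the same strength under all three definitions. Recursive inequalities correspond to the regular formulas of \cite{GV}. L\"ob's axiom $\Box(\Box p\to p)\le\Box p$ is an example.

We use two theorems of \cite{CP}: \emph{ALBA succeeds on every inductive inequality, and the validity of an inductive inequality passes from $\bA$ to $\bA^\delta$.}

\subsection{Directed limits}

A valuation $w$ in a complete algebra is \emph{continuous} if
\begin{equation}\label{eq:cont}
\textstyle h\big(\bigwedge^{s_1}D_1,\dots,\bigwedge^{s_n}D_n\big)=\bigwedge^s\{h(\overline d)\mid d_i\in D_i\}
\end{equation}
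for every connective $h$, every sign $s$, and all nonempty sets $D_i$ of $w$-values of $\Lg$-terms such that $D_i$ is downward directed for $\le^{s_i}$. The next lemma is a form of Esakia's lemma. The use of saturation in (b) goes back to Fine \cite{Fi}.

\begin{lemma}\label{lem:cont}
A valuation $w$ is continuous in each of the following cases:
(a) it is a valuation in $\bB^\delta$ with values in $\bB$;
(b) it is a valuation in $\bY^+$ and $(\bY,w)$ is $\omega$-saturated.
\end{lemma}
\begin{proof}
By order duality we may assume $s=+$. Put $e_i=\bigwedge^{s_i}D_i$. Equation \eqref{eq:cont} is clear if $h$ is nullary, is $\wedge$, or lies in $\mathcal G$. For $h=\vee$ and $h=f\in\mathcal F$, the inequality $\le$ follows from \eqref{eq:mono}. We prove $\ge$.

(a) By the definition of the $\sigma$-extension, $f(\overline e)$ is the meet of all $f(\overline b)$ with $b_i\in\bB$ and $e_i\le^{s_i}b_i$. By compactness and directedness, each such $b_i$ is $\le^{s_i}$-above a member of $D_i$. Similarly, each open element above $e_1\vee e_2$ is above some $d_1\vee d_2$, and open elements are meet-dense.

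(b) Let $m$ be an attribute with $h(\overline d)\not\le m$ for all $\overline d$. It suffices to show that $h(\overline e)\not\le m$. If $h=f$, then by generation and directedness the type
\[
\{\pu_i\le^{s_i}d\mid i\le n,\ d\in D_i\}\cup\{f(\overline\pu)\not\le m\},
\]
with $\pu_i$ of sort $s_i$, is finitely satisfiable. A realization of it shows that $f(\overline e)\not\le m$. If $h=\vee$, then for some $i$ no member of $D_i$ is below $m$. Realizing $\{\nomj\le d\mid d\in D_i\}\cup\{\nomj\not\le m\}$ gives $e_i\not\le m$.
\end{proof}

\section{Anchored sentences}\label{sec:anchored}

\subsection{From anchored sentences to inductive inequalities}

The following grammar is an LE-version of Kikot's safe expressions \cite{Ki09}.

\begin{definition}\label{def:anchor}
The \emph{$s$-anchors} and the \emph{$s$-admissible terms} are defined by simultaneous recursion.
\begin{enumerate}
\item A pure variable of sort $s$ is an $s$-anchor, and is its own \emph{root}.
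\item If $sh$ is a PIA node, $A$ is an $s$-anchor, and $t_k$ is $s_k$-admissible for $k\ne i$, then $h_i^*(t_1,\dots,A,\dots,t_n)$, with $A$ in place $i$, is an $s_i$-anchor with the same root as $A$.
\item Every $(-s)$-anchor is $s$-admissible.
\item If $h$ is a connective of $\Lg$ and each $t_k$ is $s_k$-admissible, then $h(\overline t)$ is $s$-admissible.
\end{enumerate}
An \emph{anchored inequality} has the form $A\le^st$, with $A$ an $s$-anchor and $t$ an $s$-admissible term. An \emph{anchored sentence} has the form
\[
\forall\pu_1\cdots\forall\pu_n\,\big(E_1\amp\cdots\amp E_k\Rightarrow S(\pu_1,\dots,\pu_n)\big),
\]
where $S$ is a skeleton, $\pu_i$ has sort $\sigma_i$, and the $E_l$ are anchored inequalities in the variables $\overline\pu$.
\end{definition}

Crypto-inductiveness asks that residuals lie on paths of the kind built in clause 2, and also that these paths be governed by an order on the variables. Definition \ref{def:anchor} drops the second requirement. For instance, \eqref{eq:example} is equivalent to the anchored sentence $\forall\nomi\forall\nomj\forall\cnomm\,(\Diamond\Box((\nomj\bullet\nomi)\vee(\nomi\bullet\nomj))\le\cnomm\Rightarrow\nomi\otimes\nomj\le\cnomm)$.

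\begin{lemma}\label{lem:naming}
Let $E_1,\dots,E_k$ be anchored inequalities in pure variables $\pu_i$ of sorts $\sigma_i$. One can compute $\varepsilon$, $<_\Omega$ and PIA terms $\sigma_iP_i$ respecting $<_\Omega$ with the following property. In every frame and for all values of $\overline\pu$, the $E_l$ all hold iff some valuation $w$ satisfies $\pu_i\le^{\sigma_i}w(P_i)$ for all $i$.
\end{lemma}
\begin{proof}
Associate a context $\kappa_A(z)$ with each anchor $A$ by
\[
\kappa_\pu(z)=z,\qquad \kappa_{h_i^*(t_1,\dots,A,\dots,t_n)}(z)=\kappa_A\big(h(t_1,\dots,z,\dots,t_n)\big).
\]
If $A$ is an $s$-anchor with root $\pu_i$, then in $\sigma_i\kappa_A$ the leaf $z$ has sign $s$ and has only PIA nodes above it. By \eqref{eq:res},
\begin{equation}\label{eq:kappa}
A\le^sc\quad\text{iff}\quad\pu_i\le^{\sigma_i}\kappa_A(c).
\end{equation}

For each $s$-anchor $A$ that is a subterm of some $E_l$, take a letter $p_A$ with $\varepsilon(p_A)=s$. Let $p_B<_\Omega p_A$ iff $B$ is a proper subterm of $A$. For an $s$-admissible $t$, let $t^\circ$ be the $\Lg$-term obtained by replacing each maximal anchor $B$ in $t$ with $p_B$. By clause 3, $st^\circ$ is non-critical. Let $\kappa_A^\circ$ be obtained from $\kappa_A$ by replacing each side argument $t_k$ with $t_k^\circ$. Let $P_i$ be the $\wedge^{\sigma_i}$-meet of the following terms:
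\begin{itemize}
\item $\kappa^\circ_A(p_A)$, for each of these anchors $A$ with root $\pu_i$;
\item $\kappa_A^\circ(t^\circ)$, for each premise $A\le^st$ such that $A$ has root $\pu_i$.
\end{itemize}
Terms of the first kind are PIA terms respecting $<_\Omega$, and terms of the second kind are non-critical.

If the premises hold, let $w(p_A)$ be the value of $A$. Then $w(t^\circ)=t$, and \eqref{eq:kappa} gives $\pu_i\le^{\sigma_i}w(P_i)$.

Conversely, suppose that $w$ satisfies these inequalities. We show by induction on subterms that $A\le^sw(p_A)$ for $s$-anchors $A$, and that $w(t^\circ)\le^st$ for $s$-admissible $t$. The second claim follows from the first and \eqref{eq:mono}. For the first, the induction hypothesis applied to the side arguments of $\kappa_A$ gives
\[
\pu_i\le^{\sigma_i}w(\kappa_A^\circ(p_A))\le^{\sigma_i}\kappa_A(w(p_A)),
\]
and \eqref{eq:kappa} applies. Finally, for a premise $A\le^st$ we obtain $\pu_i\le^{\sigma_i}w(\kappa_A^\circ(t^\circ))\le^{\sigma_i}\kappa_A(t)$. By \eqref{eq:kappa}, the premise holds.
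\end{proof}

\begin{theorem}\label{thm:anchored}
Every anchored sentence is equivalent on all frames to an inductive $\Lg$-inequality, which can be computed in polynomial time.
\end{theorem}
\begin{proof}
Take $S(P_1,\dots,P_n)$. By Lemma \ref{lem:approx}, it fails under $w$ iff $S(\overline\pu)$ fails for some generators with $\pu_i\le^{\sigma_i}w(P_i)$. By Lemma \ref{lem:naming}, this happens for some $w$ iff the sentence fails. The $P_i$ have total size at most quadratic in the size of the sentence.
\end{proof}

\subsection{ALBA outputs}

The algorithm ALBA of \cite{CP} first replaces its input by an equivalent finite set of $\Lg$-inequalities. For each of them it rewrites a pair $(\Sigma,\mathsf{Ineq})$, read as an implication, starting from $\Sigma=\varnothing$. The rules are as follows.
\begin{itemize}
\item \emph{Approximation} replaces an $\Lg$-subterm $\gamma$ of $\mathsf{Ineq}$, of sign $s$ and with only skeleton nodes above it, by a fresh $\pu$ of sort $s$. It adds $\pu\le^s\gamma$ to $\Sigma$.
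\item \emph{Splitting} replaces $t\le^st_1\wedge^st_2$ in $\Sigma$ by $t\le^st_1$ and $t\le^st_2$.
\item \emph{Residuation} applies \eqref{eq:res} to a member of $\Sigma$. We allow both directions.
\item The \emph{Ackermann rule} deletes $t_1\le^sp,\dots,t_k\le^sp$ from $\Sigma$ and substitutes $\bigvee^s_lt_l$ for $p$. It requires that $p$ occur neither in the $t_l$ nor in $\mathsf{Ineq}$, and that the other members of $\Sigma$ be syntactically $\le^s$-antitone in $p$.
\end{itemize}
These rules are sound on all frames. ALBA \emph{succeeds} if it eliminates all proposition letters.

\begin{prop}\label{prop:alba}
An inequality on which ALBA succeeds is equivalent on all frames to finitely many anchored sentences, and hence to finitely many inductive inequalities.
\end{prop}
\begin{proof}
For this proof, declare proposition letters to be $s$-admissible for both signs. We show that every member of $\Sigma$ remains anchored throughout a run.

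Observe that if $t\le^st'$ is anchored, and either $t'$ is not an anchor or $t$ is headed by a residual, then $t$ is an $s$-anchor and $t'$ is $s$-admissible. This observation and clauses 2 and 4 of Definition \ref{def:anchor} settle splitting and both directions of residuation. Approximation plainly adds an anchored inequality.

In the Ackermann rule, the observation shows that the $t_l$ are $s$-anchors, so $\bigvee_l^st_l$ is $(-s)$-admissible. By \eqref{eq:mono} and \eqref{eq:res}, an anchored inequality is syntactically $\le^s$-monotone at each place where the grammar requires an $s$-admissible term. Hence all remaining occurrences of $p$ are at places requiring a $(-s)$-admissible term, and the substitution respects the grammar.

At the end of a successful run, $\mathsf{Ineq}$ consists of skeleton nodes above distinct pure variables and variable-free $\Lg$-terms. Approximating the latter gives an anchored sentence.
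\end{proof}

In particular, every inductive inequality is effectively equivalent to finitely many anchored sentences.

\section{Lax embeddings}\label{sec:lax}

\subsection{Preservation}

\begin{definition}\label{def:lax}
A \emph{lax morphism} from $\bA$ to $\bB$ consists of monotone maps $\pi_+,\pi_-,\nu_+,\nu_-:\bA\to\bB$ such that:
\begin{description}
\item[(M1)] $\pi_s(a)\le^s\nu_{s'}(a)$ for all signs $s,s'$;
\item[(M2)] $\nu_s(h(\overline a))\le^sh(\nu_{s_1}(a_1),\dots,\nu_{s_n}(a_n))$ for every connective $h$ and sign $s$;
\item[(M3)] $\pi_s(h(\overline a))\le^sh(\nu_{s_1}(a_1),\dots,\pi_{s_i}(a_i),\dots,\nu_{s_n}(a_n))$ for every PIA node $sh$ and every $i$, where $\pi$ is used in coordinate $i$ only.
\end{description}
It is a \emph{lax embedding} if in addition:
\begin{description}
\item[(M4)] whenever a skeleton $S$ fails in $\bA$ at $\overline a$, it fails in $\bB$ at $(\pi_{\sigma_1}(a_1),\dots,\pi_{\sigma_n}(a_n))$.
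\end{description}
We then call $\bA$ a \emph{lax subalgebra} of $\bB$.
\end{definition}

If the four maps coincide, these notions reduce to those of homomorphism and embedding.

\begin{prop}\label{prop:pres}
A recursive inequality valid in $\bB$ is valid in every lax subalgebra $\bA$ of $\bB$.
\end{prop}
\begin{proof}
Let $S(\overline t)$ be recursive with respect to $\varepsilon$, and suppose that it fails in $\bA$ under $v$. Put $w(p)=\pi_{\varepsilon(p)}(v(p))$.

First, $\nu_s(v(t))\le^sw(t)$ for every non-critical $st$. For a leaf $sp$ we have $\varepsilon(p)=-s$, and the claim is (M1). The induction step follows from (M2) and \eqref{eq:mono}.

Second, $\pi_s(v(t))\le^sw(t)$ for every PIA term $st$. For critical leaves this is the definition of $w$. For non-critical terms it follows from (M1) and the first claim. Case (P2) follows from the monotonicity of $\pi_s$. Case (P3) follows from (M3), the first claim and \eqref{eq:mono}.

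By (M4), $S$ fails at the elements $\pi_{\sigma_i}(v(t_i))$. By the second claim and Lemma \ref{lem:approx}, it fails at the elements $w(t_i)$.
\end{proof}

\subsection{Constructing lax morphisms}

Throughout this subsection, fix an algebra $\bA$ and a skeleton $S$ that fails in $\bA$ at $(a_1,\dots,a_n)$. Take letters $p^s_{a,k}$ for all signs $s$, all $a\in\bA$ and all $k\in\mathbb N$. Put $\varepsilon(p^s_{a,k})=s$ and $v(p^s_{a,k})=a$. Call $k$ the \emph{rank} of the letter, and let $<_\Omega$ compare ranks. Define
\[
\Gamma_i=\{t\mid\sigma_it\text{ is a PIA term respecting }{<_\Omega},\text{ and }a_i\le^{\sigma_i}v(t)\}.
\]
A \emph{realization} in an algebra consists of a valuation $w$ and elements $b_1,\dots,b_n$ such that
\begin{equation}\label{eq:real}
S(\overline b)\text{ fails},\qquad b_i\le^{\sigma_i}w(t)\quad\text{for all $i$ and all }t\in\Gamma_i .
\end{equation}

\begin{lemma}\label{lem:finite}
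Suppose that $\bA$ validates every inductive inequality valid in a class $\sK$ of algebras. Then every finite subset of the conditions \eqref{eq:real} is satisfiable in a member of $\sK$.
\end{lemma}
\begin{proof}
Let $t_i$ be the $\wedge^{\sigma_i}$-meet of the finitely many members of $\Gamma_i$ involved, so that $t_i\in\Gamma_i$. The inequality $S(\overline t)$ is inductive, and by Lemma \ref{lem:approx} it fails in $\bA$ under $v$. Hence it fails in some member of $\sK$, under some $w$. Take $b_i=w(t_i)$.
\end{proof}

\begin{lemma}\label{lem:construct}
Let $(w,\overline b)$ be a realization in a complete algebra $\bC$, with $w$ continuous. Then there is a lax morphism from $\bA$ to $\bC$ such that $S$ fails at $(\pi_{\sigma_1}(a_1),\dots,\pi_{\sigma_n}(a_n))$.
\end{lemma}
\begin{proof}
For $a\in\bA$, let $N_s(a)$ be the set of terms $t$ such that $st$ is non-critical and $a\le^sv(t)$. It contains $\top^s$ and is closed under $\wedge^s$, so its image under $w$ is downward directed for $\le^s$. Put
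\[
\textstyle\nu_s(a)=\bigwedge^s\{w(t)\mid t\in N_s(a)\}.
\]

A \emph{path} consists of an index $i$ and a term $\alpha(z)$ with exactly one occurrence of a new variable $z$, such that in $\sigma_i\alpha$ every node above $z$ is a PIA node whose other arguments are non-critical. The \emph{sign} of the path is the sign of $z$. Let $\alpha^v$ and $\alpha^w$ be the unary operations induced on $\bA$ and $\bC$. If the path has sign $s$, then $\alpha^w$ sends arbitrary $\bigwedge^s$ to $\bigwedge^{\sigma_i}$. Hence there is an element $c_\alpha\in\bC$ such that, for all $c$,
\begin{equation}\label{eq:calpha}
b_i\le^{\sigma_i}\alpha^w(c)\quad\text{iff}\quad c_\alpha\le^sc .
\end{equation}
Let $Q_s(a)$ be the set of paths $(i,\alpha)$ of sign $s$ with $a_i\le^{\sigma_i}\alpha^v(a)$. Put
\[
\textstyle\pi_s(a)=\bigvee^s\{c_\alpha\mid(i,\alpha)\in Q_s(a)\}.
\]
As $a$ increases in $\le^s$, the set $N_s(a)$ shrinks and $Q_s(a)$ grows. So all four maps are monotone.

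(M1). Let $(i,\alpha)\in Q_s(a)$. If $t\in N_s(a)$, then $\sigma_i\alpha(t)$ is non-critical and $a_i\le^{\sigma_i}v(\alpha(t))$. Thus $\alpha(t)\in\Gamma_i$, and \eqref{eq:real} and \eqref{eq:calpha} give $c_\alpha\le^sw(t)$. This proves $\pi_s(a)\le^s\nu_s(a)$.

Next let $p=p^s_{a,k}$, with $k$ greater than every rank in $\alpha$. Then $\alpha(p)\in\Gamma_i$, so $c_\alpha\le^sw(p)$. Also $p\in N_{-s}(a)$, so $w(p)\le^s\nu_{-s}(a)$. This proves $\pi_s(a)\le^s\nu_{-s}(a)$.

(M2). Let $\overline d$ be a tuple in $\bA$. If $t_l\in N_{s_l}(d_l)$ for all $l$, then $h(\overline t)\in N_s(h(\overline d))$, and so $\nu_s(h(\overline d))\le^sw(h(\overline t))$. Take the $\bigwedge^s$ over all such $\overline t$ and apply \eqref{eq:cont}.

(M3). Let $sh$ be a PIA node, $k$ a coordinate of $h$, and $(i,\alpha)\in Q_s(h(\overline d))$. Choose $t_l\in N_{s_l}(d_l)$ for $l\ne k$, and put $\beta(z)=\alpha(h(t_1,\dots,z,\dots,t_m))$, with $z$ in place $k$. By \eqref{eq:mono}, $(i,\beta)\in Q_{s_k}(d_k)$. Thus $c_\beta\le^{s_k}\pi_{s_k}(d_k)$. Applying \eqref{eq:calpha} first to $\beta$ and then to $\alpha$ gives
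\[
c_\alpha\le^sh\big(w(t_1),\dots,\pi_{s_k}(d_k),\dots,w(t_m)\big).
\]
Since $sh$ is a PIA node and $\bC$ is complete, taking the $\bigwedge^s$ over all choices of the $t_l$ replaces each $w(t_l)$ by $\nu_{s_l}(d_l)$. Taking the $\bigvee^s$ over all $(i,\alpha)$ then gives (M3).

Finally, the trivial path $(i,z)$ lies in $Q_{\sigma_i}(a_i)$, and its element $c_z$ is $b_i$. Hence $b_i\le^{\sigma_i}\pi_{\sigma_i}(a_i)$, and Lemma \ref{lem:approx} completes the proof.
\end{proof}

Conditions (M1)--(M3) can be checked coordinatewise in a product. Hence, if Lemma \ref{lem:construct} provides a lax morphism for each failure $(S,\overline a)$ in $\bA$, these morphisms together form a lax embedding of $\bA$ into the product of their codomains.

\subsection{The characterization theorems}

\begin{theorem}\label{thm:birkhoff}
An algebra $\bA$ validates all inductive inequalities valid in a class $\sK$ iff it is a lax subalgebra of a product of canonical extensions of ultraproducts of members of $\sK$. Hence a class of algebras is axiomatizable by inductive inequalities iff it is closed under products, ultraproducts, canonical extensions and lax subalgebras.
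\end{theorem}
\begin{proof}
The four constructions preserve inductive inequalities, by canonicity and Proposition \ref{prop:pres}. Conversely, let $\bA$ validate the inductive inequalities valid in $\sK$, and fix a failure $(S,\overline a)$ in $\bA$. If the letters and the $b_i$ are treated as constants, \eqref{eq:real} is a set of first order sentences. By Lemma \ref{lem:finite} and compactness, it has a model in an ultraproduct $\bB$ of members of $\sK$. This is also a realization in $\bB^\delta$, and it is continuous by Lemma \ref{lem:cont}(a). Apply Lemma \ref{lem:construct} and take the product over all failures.
\end{proof}

\begin{corollary}\label{cor:converse}
A variety axiomatized by recursive inequalities is canonical iff it is axiomatizable by inductive inequalities. If the given axiomatization is finite, the inductive one can be taken finite.
\end{corollary}
\begin{proof}
The variety is closed under lax subalgebras by Proposition \ref{prop:pres}, so Theorem \ref{thm:birkhoff} applies. Finiteness follows by compactness.
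\end{proof}

\begin{theorem}\label{thm:main}
Let $\sK\subseteq\sC$ be elementary classes of frames. The following are equivalent.
\begin{enumerate}
\item $\sK$ is defined within $\sC$ by a set of anchored sentences.
\item $\sK$ is defined within $\sC$ by a set of inductive $\Lg$-inequalities.
\item $\sK$ is defined within $\sC$ by a set of recursive $\Lg$-inequalities.
\item $\sK$ contains every $\bX\in\sC$ such that $\bX^+$ is a lax subalgebra of a product of complex algebras of members of $\sK$.
\end{enumerate}
If $\sK$ is defined within $\sC$ by a single sentence $\chi$, the sets in 1--3 can be taken finite. If moreover $\Lg$ has finitely many connectives and $\sC$ is recursively axiomatized, there is a procedure which halts on input $\chi$ exactly when these conditions hold, and then returns inductive inequalities equivalent to $\chi$ over $\sC$.
\end{theorem}
\begin{proof}
Items 1 and 2 are equivalent by Theorem \ref{thm:anchored} and Proposition \ref{prop:alba}. Item 2 trivially implies 3, and 3 implies 4 by Proposition \ref{prop:pres}.

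Assume 4, and let $\bX\in\sC$ validate all inductive inequalities valid in $\sK$. To obtain 2, we must show that $\bX\in\sK$. Put $\bA=\bX^+$ and fix a failure $(S,\overline a)$ in $\bA$. Expand the frame language by unary predicates for the letters $p^s_{a,k}$ and for $b_1,\dots,b_n$. Let $T$ consist of the axioms of $\sK$, the statements that the new predicates are extensions of concepts, and the standard translations of \eqref{eq:real}. By Lemma \ref{lem:finite}, $T$ is finitely satisfiable, so it has an $\omega$-saturated model $(\bY,w,\overline b)$. Then $\bY\in\sK$, and $w$ is continuous by Lemma \ref{lem:cont}(b). Apply Lemma \ref{lem:construct} and take the product over all failures. By 4, $\bX\in\sK$.

If $\sK$ is defined by $\chi$, then by compactness finitely many of the sentences in 1 imply $\chi$ over $\sC$. The procedure enumerates finite sets of anchored sentences together with first order proofs, until it finds a proof that such a set is equivalent to $\chi$ over $\sC$. It then applies Theorem \ref{thm:anchored}.
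\end{proof}

\begin{remark}
Sahlqvist inequalities are those in which (P3) is used only for unary $h$. Require (M3) only for unary connectives, and restrict paths and the sets $\Gamma_i$ in the same way. The proofs above then give Theorem \ref{thm:birkhoff}, and the equivalence of items 2 and 4, for Sahlqvist inequalities in every LE-language.
\end{remark}

\section{Instantiation to Kripke semantics}\label{sec:kripke}

In this section $\Lg$ is a language of classical modal logic with finitely many modalities. As in \cite{PP}, $\mathcal F$ contains the $\Diamond_k$ and copies of $\wedge,\neg$, while $\mathcal G$ contains the $\Box_k$ and copies of $\vee,\to,\neg$. We write $\bd_k$ for the residual of $\Box_k$, and $\bb_k$ for that of $\Diamond_k$. A formula $\neg\varphi$ is identified with the inequality $\varphi\le\bot$.

\subsection{Weak embeddings}

In the presence of Boolean connectives, one map suffices.

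\begin{definition}
A map $\mu:\bA\to\bB$ between modal algebras is a \emph{weak embedding} if:
\begin{enumerate}
\item it preserves $\wedge,\top,\bot$ and each $\Box_k$;
\item $\Diamond_k\mu(a)\le\mu(\Diamond_ka)$ for all $k$ and $a$;
\item $t(\overline a)\ne\bot$ implies $t(\mu(\overline a))\ne\bot$, for every term $t$ built from variables by $\wedge$ and diamonds.
\end{enumerate}
\end{definition}

If $z\le\Box_kz$ for all $k$, then $b\mapsto b\wedge z$ is a homomorphism from $\bB$ onto a modal algebra $\bB_z$. When $\bB$ is a complex algebra, $\bB_z$ is the complex algebra of the generated subframe $z$.

\begin{lemma}\label{lem:weak}
Let $\bA$ and $\bB$ be modal algebras. If $\bA$ weakly embeds into $\bB$, then it is a lax subalgebra of $\bB$. If $\bA$ is a lax subalgebra of $\bB$, then it weakly embeds into some $\bB_z$.
\end{lemma}
\begin{proof}
Given $\mu$, put $\lambda(a)=\neg\mu(\neg a)$, and let $\pi_+=\nu_-=\mu$ and $\pi_-=\nu_+=\lambda$. From $\mu(a)\wedge\mu(\neg a)=\bot$ we get $\mu\le\lambda$, which is (M1). We have $\neg\pi_s(a)=\pi_{-s}(\neg a)$, and likewise for $\nu$. This identity settles $\neg$, reduces $\to$ to $\vee$, and reduces the sign $-$ to the sign $+$. Now (M2) holds because $\lambda$ is monotone, preserves $\vee,\top,\bot,\Diamond_k$, and satisfies $\lambda(\Box_ka)\le\Box_k\lambda(a)$. For (M3), $\mu$ preserves $\Box_k$, and $\mu(a\vee b)\le\mu(a)\vee\lambda(b)$ because $\mu(a\vee b)\wedge\mu(\neg b)\le\mu(a)$. For (M4), a skeleton $\varphi\le\psi$ fails iff $\varphi\wedge\neg\psi\ne\bot$. Pushing negations inward writes $\varphi\wedge\neg\psi$ as a term in $\wedge$ and diamonds, applied to the $x_i$ with $\sigma_i=+$ and the $\neg x_i$ with $\sigma_i=-$. So clause 3 applies.

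Conversely, given a lax embedding, put $z=\pi_+(\top)$. By (M3), $z=\pi_+(\Box_k\top)\le\Box_kz$. Put $\mu(a)=z\wedge\pi_+(a)$. Again by (M3), $z=\pi_+(a\to a)\le\nu_-(a)\to\pi_+(a)$. Together with (M1), this gives $\mu(a)=z\wedge\nu_-(a)$. Therefore (M2) for the sign $-$ yields, in $\bB_z$,
\[
\mu(a)\wedge\mu(b)\le\mu(a\wedge b),\qquad\Box_k\mu(a)\le\mu(\Box_ka),\qquad\Diamond_k\mu(a)\le\mu(\Diamond_ka).
\]
The first two inequalities are equalities, by monotonicity and (M3). Also $\mu(\top)=z$ and $\mu(\bot)\le\nu_+(\bot)=\bot$. For clause 3, we may assume that no variable is repeated in $t$. Apply (M4) to the skeleton $x\wedge t(\overline y)\le x'$ at $(\top,\overline a,\bot)$. This gives $z\wedge t(\pi_+(\overline a))\ne\bot$, as required.
\end{proof}

With Theorems \ref{thm:birkhoff} and \ref{thm:main}, the lemma immediately gives the following.

\begin{corollary}
A variety of modal algebras is axiomatizable by inductive formulas iff it is canonical and contains every modal algebra that weakly embeds into one of its members. An elementary class of Kripke frames is definable by inductive formulas iff it is closed under disjoint unions and generated subframes, and contains $\bX$ whenever $\bX^+$ weakly embeds into the complex algebra of one of its members.
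\end{corollary}

\subsection{Closed conditions and SQEMA}

A \emph{closed term} is built from nominals, $\top$ and $\bot$ by $\wedge,\vee,\Diamond_k,\Box_k,\bd_k$. No anchoring is required. A \emph{closed condition} is a formula
\[
\theta(\nomj_0)=\forall\nomj_1\cdots\forall\nomj_n\,(\Lambda\Rightarrow c\ne\bot),
\]
where $c$ is a closed term in $\nomj_0,\dots,\nomj_n$, and $\Lambda$ is the conjunction of one \emph{link} $\nomj_{r(l)}\le\Diamond_{k_l}\nomj_l$, with $r(l)<l$, for each $1\le l\le n$. We write $\bX_x$ for the subframe generated by $x$. For a word $\xi=k_1\cdots k_m$, put $\Diamond_\xi=\Diamond_{k_1}\cdots\Diamond_{k_m}$ and $\bd^\xi=\bd_{k_m}\cdots\bd_{k_1}$.

The proof of the next theorem adapts the classical compactness argument for sentences preserved under generated subframes (see \cite{vB}).

\begin{theorem}\label{thm:closed}
Let $\theta$ be a closed condition.
\begin{enumerate}
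\item $\theta$ is a local correspondent of an inductive formula iff $\bX\models\theta(x)$ always implies $\bX_x\models\theta(x)$.
\item $\forall\nomj_0\,\theta$ is equivalent to an inductive formula iff it is preserved under generated subframes.
\end{enumerate}
\end{theorem}
\begin{proof}
Necessity is clear. For sufficiency, define $d_N$ for each closed term $d$ and each $N\in\mathbb N$ by recursion. The translation fixes atoms and commutes with all operations except the $\bd_k$, for which
\[
\textstyle(\bd_kd)_N=\bigvee_{|\xi|\le N}\bd_k(d_N\wedge\bd^\xi\nomj_0).
\]
Then $d_N\le d_{N+1}\le d$. Let $\theta_N$ be $\theta$ with $c$ replaced by $c'_N:=\bigvee_{|\xi|\le N}(c_N\wedge\bd^\xi\nomj_0)$. Clearly $\theta_N$ implies $\theta$.

Let $\bX$ be $\omega$-saturated, and let the nominals denote points satisfying $\Lambda$, with $\nomj_0$ denoting $x$. These points lie in $\bX_x$. We claim that if $y$ satisfies $d$ in $\bX_x$, then $y$ satisfies some $d_N$ in $\bX$. This is proved by induction on $d$. For $\bd_kd$, the witness lies in $\bX_x$, so it satisfies some $\bd^\xi\nomj_0$. For $\Box_kd$, the successors of $y$ are covered by the increasing sequence of definable sets $d_N$, and by saturation they are covered by one of them. The other cases are immediate. In particular, if $\bX_x\models\theta(x)$, then $c'_N\neq\bot$ in $\bX$ for some $N$.

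Let $H$ be $\theta(\nomj_0)$ in case 1, and $\forall\nomj_0\theta$ in case 2. By the preservation hypothesis and the previous paragraph, $\{H,\Lambda\}\cup\{c'_N=\bot\mid N\in\mathbb N\}$ has no $\omega$-saturated model. So it is inconsistent, and $H$ implies $\theta_N(\nomj_0)$ for some $N$. It remains to show that $\theta_N$ is a local correspondent of an inductive formula.

Read the term $d_N\wedge\bd^\xi\nomj_0$ as the residual of $\to$ in its second coordinate. It is then a $+$-anchor, and $c_N$ is $(-)$-admissible. So $c'_N=\bot$ is the conjunction of the anchored inequalities $\bd^\xi\nomj_0\le\neg c_N$ for $|\xi|\le N$. Let $P_0,\dots,P_n$ be the terms given by Lemma \ref{lem:naming}, and define
\[
\textstyle T_i=P_i\wedge\bigwedge_{r(l)=i}\Diamond_{k_l}T_l
\]
by downward recursion on $i$. By that lemma, $\theta_N$ fails at $x$ iff $T_0$ is true at $x$ under some valuation. Thus $\theta_N$ is a local correspondent of the inductive formula $\neg T_0$.
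\end{proof}

The $P_i$ in this proof are conjunctions of box-formulas and negative formulas, so $\neg T_0$ is also a monadic inductive formula in the sense of \cite{GV}. Conradie, Goranko and Vakarelov \cite{CGV} proved that their algorithm SQEMA succeeds on all such formulas. The converse holds up to equivalence.

\begin{corollary}
Every modal formula on which the algorithm SQEMA of \cite{CGV} succeeds is locally frame equivalent to a conjunction of inductive formulas.
\end{corollary}
\begin{proof}
SQEMA writes the negation of its input as a disjunction. For each disjunct $\varphi$, it rewrites a system of global equations, starting from $\nomj_0\to\varphi$. When the final system is pure, the statement that it fails for all values of the nominals other than $\nomj_0$ is a local correspondent of $\neg\varphi$ \cite[Theorem 4.15]{CGV}.

The $\Diamond$-rule replaces $\nomj\to\Diamond\gamma$ by a link $\nomj\to\Diamond\nomi$, with $\nomi$ new, and the equation $\nomi\to\gamma$. Links contain no letters and are not rewritten further. The negation of every other equation, in negation normal form, is a closed term with letters and negated letters as additional atoms. This holds initially. It is preserved by the $\wedge$-rule, the $\vee$- and $\Box$-shifts, the $\Diamond$-rule, polarity switching and the auxiliary rules of \cite[Section 2.2]{CGV}. It is preserved by the Ackermann rule because that rule substitutes a join of closed terms for a letter which occurs only unnegated in these normal forms.

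So the correspondent of $\neg\varphi$ is a closed condition. Being the local correspondent of a modal formula, it satisfies the criterion of Theorem \ref{thm:closed}(1).
\end{proof}

\section{The limits of inverse correspondence}\label{sec:limits}

Theorem \ref{thm:closed} fails as soon as $\bb\bot$ is allowed in closed terms. Undecidability results in correspondence theory go back to Chagrova \cite{Ch}. In the one below, modal definability is given in advance.

\begin{theorem}\label{thm:limits}
For some classical modal language with finitely many modalities, there is a computable family of pre-inverse correspondents with the following properties over Kripke frames.
\begin{enumerate}
\item Each member is equivalent to a modal formula, which can be computed from it.
\item Some members are not equivalent to any set of inductive, or even recursive, inequalities.
\item It is undecidable whether a given member is equivalent to a set of inductive inequalities.
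\end{enumerate}
\end{theorem}
\begin{proof}
Fix a finitely presented monoid $M$ with undecidable word problem \cite{Po}. Use modalities $1,2,3$ and one further modality for each generator of $M$. For words $\xi,\zeta$ in the generators, let $\chi_{\xi,\zeta}$ say that the following hold for all $\nomj$:
\begin{align}
&\nomj\le\Diamond_1\top\wedge\Box_1\Box_1\nomj\wedge\Diamond_2\nomj,\tag{B1}\\
&\nomj\le\Diamond_1\nomj\vee\Box_2\Diamond_3\nomj,\tag{B2}\\
&\nomj\le\bb_3\bot\vee\Box_3(\nomj\vee\Diamond_1\nomj),\tag{B3}\\
&\nomj\le\Diamond_a\top\wedge\bb_a\Box_a\nomj\quad\text{for each generator }a,\tag{B4}\\
&\nomj\le\Diamond_\eta\bd^{\eta'}\nomj\quad\text{for each defining relation }\eta=\eta',\tag{B5}\\
&\nomj\le\Diamond_\xi\bd^\zeta\nomj\vee\Diamond_1\nomj\vee\Diamond_2\bb_3\bot.\tag{T}
\end{align}
Together these have the form $\forall\nomj\,(\nomj\le t(\nomj))$, with $t$ positive. This corresponds to the very simple Sahlqvist $\Lg^*$-inequality $p\le t(p)$, and the flattening of \cite[Section 4.2]{PP} writes it as a pre-inverse correspondent.

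Condition (B1) says that $R_1$ is the graph of an involution $\iota$ and that $R_2$ is reflexive. Conditions (B4) and (B5) say that the $R_a$ define a right action of $M$. All of (B1)--(B5) correspond to Sahlqvist formulas. For (B1) and (B2), replace $\nomj$ by $p$. For the others, use $\Box_3(p\to\Box_3(p\vee\Diamond_1p))$, $\Diamond_ap\leftrightarrow\Box_ap$ and $\Diamond_\eta p\to\Diamond_{\eta'}p$.

\emph{Definability.} Assume (B1)--(B5). We claim that $x$ satisfies $\Diamond_1\{x\}\vee\Diamond_2\bb_3\bot$ iff $x$ has an $R_2$-successor fixed by $\iota$. If $\iota x=x$, both statements hold, so let $\iota x\neq x$. Suppose that $xR_2y$ and that $y$ has no $R_3$-predecessor. By (B2) at $y$ and the reflexivity of $R_2$, either $\iota y=y$ or $yR_3y$. Hence $\iota y=y$. Conversely, suppose that $xR_2y$ and $\iota y=y$. By (B2) at $x$, we have $yR_3x$. If $y$ had an $R_3$-predecessor, (B3) at $y$ would give $x\in\{y,\iota y\}=\{y\}$, contradicting $\iota x\ne x$. This proves the claim.

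It follows that (T) is equivalent to the validity of
\[
(\Diamond_\xi q\to\Diamond_\zeta q)\vee\Diamond_2(p\leftrightarrow\Diamond_1p).
\]
Indeed, this formula is true at $x$ under every valuation if $x\xi=x\zeta$ or if $x$ has a fixed $R_2$-successor. Otherwise it is refuted at $x$ by letting $q$ denote $\{x\xi\}$ and letting $p$ contain one point of each two-element orbit of $\iota$. This proves item 1.

\emph{The case $\xi=\zeta$ in $M$.} Then (T) follows from (B4) and (B5). So $\chi_{\xi,\zeta}$ is equivalent to a conjunction of Sahlqvist formulas.

\emph{The case $\xi\ne\zeta$ in $M$.} Let $\bY$ have universe $\{0,1,*\}\times M$, with $M$ acting by right multiplication on the second coordinate. On each fibre $\{0,1,*\}\times\{m\}$, let $\iota$ exchange $0$ and $1$ and fix $*$, let $R_2$ be universal, and let $R_3$ relate every point to $(0,m)$ and $(1,m)$. Let $\bX$ be the restriction of $\bY$ to $\{0,1\}\times M$. Then $\bY$ satisfies $\chi_{\xi,\zeta}$, because the points $(*,m)$ are exactly the fixed points and exactly the points without $R_3$-predecessors. In $\bX$, condition (T) fails at $(0,1_M)$. Define $\mu:\bX^+\to\bY^+$ by
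\[
\mu(U)=U\cup\{(*,m)\mid(0,m),(1,m)\in U\}.
\]
This map preserves $\wedge,\top,\bot$. It commutes with the modalities for $\iota$ and for the generators. For $k=2,3$, both $\mu(\Diamond_kU)$ and $\Diamond_k\mu(U)$ are the union of the fibres of $\bY$ that meet $U$. Likewise, both $\mu(\Box_kU)$ and $\Box_k\mu(U)$ are the union of the fibres whose points $(0,m),(1,m)$ lie in $U$. Since $\bX$ is a substructure of $\bY$ and $U\subseteq\mu(U)$, we have $t(\overline U)\subseteq t(\mu(\overline U))$ for all terms $t$ in $\wedge$ and diamonds. Thus $\mu$ is a weak embedding. By Lemma \ref{lem:weak} and Proposition \ref{prop:pres}, $\bX$ validates every recursive inequality valid on $\bY$. So no set of recursive inequalities is equivalent to $\chi_{\xi,\zeta}$.

The two cases prove items 2 and 3.
\end{proof}

Theorem \ref{thm:closed} also depends on the Boolean connectives. Without them, an unanchored occurrence of $\bd$ can already be an obstruction.

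\begin{example}\label{ex:weak}
Let $\mathcal F=\{\Diamond,\mathsf d,\mathsf e\}$ and $\mathcal G=\{\Box\}$. Let $\sC$ consist of the Kripke frames in which the constants $\mathsf d,\mathsf e$ denote complementary sets. Over $\sC$, the $\Lg$-inequality $\Box(\mathsf e\vee\Box p)\le\Box\Box\bot\vee\Diamond(\mathsf e\wedge\Box p)$ corresponds to
\begin{equation}\label{eq:unanchored}
\forall\nomj\quad\nomj\le\Box\Box\bot\vee\Diamond\big(\mathsf e\wedge\Box\bd(\bd\nomj\wedge\mathsf d)\big).
\end{equation}
Let $\bX$ have the edges $xy_1$, $xy_2$, $y_1z_1$, $y_2z_1$, $y_2z_2$. Let $\bY$ extend it by new points $y_1',y_2',z'$ and the edges $xy_1'$, $xy_2'$, $y_1'z'$, $y_2'z'$. Let $\mathsf d$ hold only at $y_1$ and $y_1'$. Then \eqref{eq:unanchored} fails in $\bX$ at $x$. It holds in $\bY$, with $y_2'$ as the witness for $x$.

Define relations from $\bY$ to $\bX$ by
\[
Z=\mathrm{id}_\bX\cup\{(y_1',y_1),(y_2',y_2),(z',z_1),(z',z_2)\},\qquad Z'=Z\cup\{(y_1',y_2)\}.
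\]
Put $\nu_-(U)=\{y\mid Z[y]\subseteq U\}$ and $\nu_+(U)=\{y\mid Z[y]\cap U\ne\varnothing\}$. Define $\pi_+$ and $\pi_-$, respectively, in the same way from $Z'$. Condition (M1) holds because $\varnothing\ne Z[y]\subseteq Z'[y]$. Condition (M2) holds because $Z$ is a bisimulation respecting the constants. Condition (M3) holds because, for each edge $yy'$ of $\bY$, every point of $Z'[y']$ has a predecessor in $Z'[y]$. Condition (M4) holds because $\bX$ is a substructure of $\bY$ and $\pi_\pm(U)\cap\bX=U$. By Proposition \ref{prop:pres}, \eqref{eq:unanchored} is not equivalent over $\sC$ to any set of inductive $\Lg$-inequalities.
\end{example}

\section{Conclusions}\label{sec:concl}

\paragraph{Contributions of the present paper.} We have replaced the sufficient condition of \cite{PP} by an exact one. In every LE-language, and over every elementary class of frames, the first order correspondents of inductive inequalities are described syntactically by anchored sentences and semantically by lax embeddings. Recursive inequalities define no further elementary classes or canonical varieties, and the axioms reduced by ALBA or SQEMA define no further frame classes. For arbitrary sentences, our inverse procedure is only a semi-decision procedure. Theorem \ref{thm:limits} shows that this cannot be improved in general, even for pre-inverse correspondents known to be modally definable.

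\paragraph{Future work.} We have not treated languages with fixed point operators or non-normal connectives. It also remains to find out for which languages and classes of frames the conditions of Theorem \ref{thm:main} are decidable on pre-inverse correspondents. The undecidability proof above uses Boolean connectives and several modalities.

\begin{thebibliography}{99}
\bibitem{vB} J.~van Benthem. \emph{Modal Logic and Classical Logic}. Bibliopolis, 1983.
\bibitem{Ch} L.~A. Chagrova. An undecidable problem in correspondence theory. \emph{Journal of Symbolic Logic} 56:1261--1272, 1991.
\bibitem{DLE} W.~Conradie, A.~De Domenico, G.~Greco, A.~Palmigiano, M.~Panettiere and A.~Tzimoulis. Unified inverse correspondence for DLE-logics. arXiv:2203.09199.
\bibitem{CGV} W.~Conradie, V.~Goranko and D.~Vakarelov. Algorithmic correspondence and completeness in modal logic. I. The core algorithm SQEMA. \emph{Logical Methods in Computer Science} 2(1:5), 2006.
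\bibitem{CP} W.~Conradie and A.~Palmigiano. Algorithmic correspondence and canonicity for non-distributive logics. \emph{Annals of Pure and Applied Logic} 170:923--974, 2019.
\bibitem{CPT} W.~Conradie, A.~Palmigiano and A.~Tzimoulis. Goldblatt--Thomason for LE-logics. arXiv:1809.08225.
\bibitem{CPan} W.~Conradie and M.~Panettiere. Modal inverse correspondence via ALBA. In \emph{Advances in Modal Logic} 14, College Publications, 2022.
\bibitem{Fi} K.~Fine. Some connections between elementary and modal logic. In \emph{Proceedings of the Third Scandinavian Logic Symposium}, North-Holland, 1975.
\bibitem{GH} M.~Gehrke and J.~Harding. Bounded lattice expansions. \emph{Journal of Algebra} 238:345--371, 2001.
\bibitem{GV} V.~Goranko and D.~Vakarelov. Elementary canonical formulae: extending Sahlqvist's theorem. \emph{Annals of Pure and Applied Logic} 141:180--217, 2006.
\bibitem{Ki09} S.~Kikot. An extension of Kracht's theorem to generalized Sahlqvist formulas. \emph{Journal of Applied Non-Classical Logics} 19:227--251, 2009.
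\bibitem{Ki10} S.~Kikot. Semantic characterization of Kracht formulas. In \emph{Advances in Modal Logic} 8, pages 218--234, College Publications, 2010.
\bibitem{Kr} M.~Kracht. How completeness and correspondence theory got married. In \emph{Diamonds and Defaults}, Kluwer, 1993.
\bibitem{PP} A.~Palmigiano and M.~Panettiere. Unified inverse correspondence for LE-logics. arXiv preprint, May 2024.
\bibitem{Po} E.~L. Post. Recursive unsolvability of a problem of Thue. \emph{Journal of Symbolic Logic} 12:1--11, 1947.
\end{thebibliography}

\end{document}
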